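\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\score}{\mathrm{score}}

\title{Optimal Contests for Arbitrary Monotone Utilities:\\ An Approximation Scheme and a Matching Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
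\maketitle

\begin{abstract}
A contest designer splits a budget into prizes for $n$ ranks, and contestants respond with costly effort. Optimal prizes are known when the designer's utility and the effort cost have special shapes. Most recently, Golrezaei, Hajiaghayi and Shin (2026) characterized them for a family of nonconvex objectives with identical contestants, and derived an approximation scheme. General objectives and private abilities were left open.

We determine the complexity of the general problem. For arbitrary nonnegative monotone utilities, an arbitrary increasing cost, and an arbitrary bounded distribution of i.i.d.\ private abilities, we compute $(1-\eps)$-optimal prizes in time $|I|^{O(1)}(1/\eps)^{O(\log(1/\eps))}$, where $|I|$ is the size of the instance. Under the Exponential Time Hypothesis, \emph{the exponent $\log(1/\eps)$ is optimal up to a constant factor}, so there is no fully polynomial-time approximation scheme. Exact optimization is NP-hard. Both lower bounds hold for the classical goal of maximizing total effort, even if all abilities lie in $[1,1+2^{-n}]$.

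The algorithm combines a way of freeing budget that works for all utilities at once with local moment matching for Bernstein polynomials. The lower bound turns small jumps in ability into arbitrary constraints on the values of a polynomial. It then encodes a formula of size $\Theta(n^2)$ in the congruences satisfied by an integer-valued polynomial of degree less than $n$.
\end{abstract}

\section{Introduction}
How a budget should be divided among the ranks of a competition is a basic question of contest theory \citep{LR81,GH88,MS01}. In the standard model, each of $n$ contestants privately learns an ability and chooses a quality $q$, at a cost proportional to $c(q)$. The contestant with the $i$-th highest quality receives the prize $p_i$. The designer chooses the prizes, which sum to one, to maximize her expected utility from the equilibrium qualities.

Consider a content platform that divides its users' attention among producers according to rank. Content may be worthless to the platform below one standard, adequate over a long range, and very valuable above a second standard. Production costs may have economies of scale at some levels and diseconomies at others, and producers differ in ways that the platform cannot see. The resulting design problem has $n-1$ variables and is neither convex nor concave.

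Existing solutions rely on the shape of the utility and the cost. \citet{MS01} showed that a single prize maximizes total effort for linear or concave costs. \citet{GHS26} treated identical contestants with power costs. For a family of nonconvex objectives they proved that optimal prizes satisfy $p_1\ge p_2=\dots=p_{n-1}\ge p_n=0$. This leaves one free parameter, and they used it to obtain a fully polynomial-time approximation scheme (FPTAS). They asked what happens for more complicated objectives, and whether the structure persists under incomplete information. We study the following two questions.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\emph{\textbf{Q1:} Can near-optimal prizes be computed with no assumption on the curvature of the utility or the cost, and for any ability distribution? How fast?\\
\textbf{Q2:} How much structure remains once abilities are private?}}}
\end{center}

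Our contributions are as follows.
\begin{enumerate}
\item We give an approximation scheme for the general problem. Its running time is a fixed polynomial in the instance size times $(1/\eps)^{O(\log(1/\eps))}$.
\item We prove that this dependence on $\eps$ is optimal under the Exponential Time Hypothesis (ETH), and that exact optimization is NP-hard.
\item We show that arbitrarily little private information can force all $n$ optimal prizes to be distinct. In contrast, one fixed set of $O(\eps^{-2}+\eps^{-1}\log n)$ prize cutoffs is nearly optimal for every instance.
\end{enumerate}

We next state these results and explain the ideas behind them. Section~\ref{sec:rel} covers earlier work and Section~\ref{sec:model} sets up the model. Sections~\ref{sec:slack} and~\ref{sec:alg} develop the algorithm, and Section~\ref{sec:hard} the lower bounds. Complete proofs are in the appendices.

\subsection{Results and Techniques}
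We call a prize vector a \emph{policy}, write $G(p)$ for the designer's expected utility under policy $p$, and set $\OPT=\sup_pG(p)$. The objective may be the average of $u(q_i)$ for any nonnegative nondecreasing $u$, continuous or not. It may also be the utility of the best $k$ outputs, the prize-weighted utility that models user welfare on a platform, or any sum of such terms. Table~\ref{tab} places our results next to the known cases.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Abilities} & \textbf{Objective and cost} & \textbf{Result}\\ \hline
Private & Total effort, concave cost & One prize \citep{MS01}\\ \hline
Private & Threshold utility, linear cost & At most three levels \citep{EGG25}\\ \hline
Identical & Welfare and quality, cost $q^\beta$ & FPTAS \citep{GHS26}\\ \hline
Private & Monotone utilities, any cost & $(1/\eps)^{\Theta(\log(1/\eps))}$ under ETH (this paper)\\ \hline
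\end{tabular}
\caption{Optimal rank-based contests. Private abilities include identical ones as a special case.}\label{tab}
\end{table}

\subsubsection*{An approximation scheme (Sections~\ref{sec:slack} and~\ref{sec:alg})}
An instance is given either explicitly or by evaluation oracles. In the second case the algorithm also receives a bound $\Lambda$ on the numerical range of the utility. Both models are defined in Section~\ref{sec:model}.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, for every instance and every $\eps\in(0,1/2)$, finds a policy $p$ with $G(p)\ge(1-\eps)\OPT$ using
\[
\poly(n,\log\Lambda)\cdot(1/\eps)^{O(\log(1/\eps))}
\]
arithmetic operations and oracle calls. On an explicit instance $I$ it runs in time $|I|^{O(1)}(1/\eps)^{O(\log(1/\eps))}$.
\end{theorem}

The first obstacle is that rounding the prizes costs budget, and with a discontinuous utility a tiny loss of budget can destroy the whole objective. We show that budget can be freed by moving prize money toward the top, so that each contestant works at least as hard as a slightly weaker one did before. This costs a factor $1+\eps$ for every monotone objective and every ability distribution. It also gives a structural statement.

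\begin{corollary}\label{cor:cut}
For all $n$ and $\eps$ there is a set $R\subseteq[n-1]$ of size $O(\eps^{-2}+\eps^{-1}\log n)$ such that every instance has a $(1-\eps)$-optimal policy with $p_k=p_{k+1}$ for all $k\in[n-1]\setminus R$.
\end{corollary}

Enumerating the policies on $R$ would still take time exponential in $1/\eps$. We use locality instead: the gap $p_k-p_{k+1}$ gives marginal incentives mainly to contestants who expect a rank near $k$. We divide the ranks into groups so that each contestant responds to at most four groups. By moment matching, each group needs only about $\log(1/\eps)$ nonzero gaps, each described by about $\log(1/\eps)$ bits. A dynamic program then sweeps from weak to strong contestants.

\subsubsection*{A matching lower bound (Section~\ref{sec:hard})}
Call an explicit instance \emph{nearly homogeneous} if the cost is linear, all abilities lie in $[1,1+2^{-n}]$, and the objective is the average of $u(q_i)$ for a continuous piecewise quadratic $u$ with $u(0)=0$ and slopes in $[1/3,5]$. The objective depends only on $u\circ c^{-1}$. So such an instance is equally an instance of maximizing total effort, with marginal cost $c'$ between $1/5$ and $3$.

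\begin{theorem}\label{thm:eth}
Under ETH there is a constant $c_0>0$ such that no algorithm finds $(1-\eps)$-optimal policies in time $|I|^{O(1)}(1/\eps)^{c_0\log(1/\eps)}$, even on nearly homogeneous instances. In particular, there is no FPTAS.
\end{theorem}

\begin{theorem}\label{thm:np}
Given a nearly homogeneous instance and a rational $\tau$, it is NP-hard to decide whether $\OPT\ge\tau$.
\end{theorem}

Both proofs start from an instance whose optimum has all its prize gaps positive. That instance already answers the incomplete-information question of \citet{GHS26} in the negative.

\begin{proposition}\label{prop:distinct}
For every $n\ge3$ and every sufficiently small $\eta>0$, there is an instance with linear cost, abilities in $[1,1+\eta]$, and a utility that is increasing, concave and quadratic on the attainable qualities, whose unique optimal policy satisfies $p_1>p_2>\dots>p_n=0$.
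\end{proposition}

We add a small, rapidly oscillating term to this utility. The oscillation averages out everywhere except where ability jumps. At each jump it lets us prescribe an arbitrary set of allowed values for a polynomial that encodes the policy.

It remains to make this polynomial problem as hard as its $\Theta(n^2)$ bits allow. An integer-valued polynomial $F$ of degree less than $n$ satisfies $F(y+\ell)\equiv F(y)\pmod \ell$ for every prime $\ell\ge n$. Each such congruence acts as a wire that carries about $\log n$ bits between two evaluation points, and there are $\Theta(n^2/\log n)$ wires among $O(n)$ points. Vinogradov's three-primes method shows that this network is connected well enough to route a formula of size $\Theta(n^2)$. Accuracy $\eps=2^{-O(n)}$ decides the formula, which gives the tight exponent.

\section{Related Works}\label{sec:rel}
\paragraph{Rank-based contests}
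For identical contestants, \citet{BK98} describe the equilibria and \citet{FNS20} relate prize inequality to effort under convex or concave costs. The closest work to ours is \citet{GHS26}, whose Bernstein notation we adopt. Their scheme is faster than ours on the instances it covers. The model with private abilities and its equilibrium are those of \citet{MS01}, and \citet{BG24} analyze finitely many types. \citet{EGG25} solve two threshold objectives, as approximations to S-shaped utilities. Like them, we write a policy as a mixture of equal-prize contests and use single crossing. \citet{OS20} characterize optimal prizes in the limit of many contestants, where convex costs lead to many distinct prizes. Proposition~\ref{prop:distinct} shows this effect for every $n$ and for vanishing heterogeneity. \citet{Zhang24} treats convex costs for mechanisms that need not be rank-based.

\paragraph{Computation in contests}
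\citet{Deng22} give an FPTAS for a designer's best response among parallel contests, and \citet{He24} study the complexity of equilibria in Tullock contests. We know of no earlier approximation scheme or hardness result for choosing the prizes of one rank-based contest under a general monotone utility.

\paragraph{Techniques}
Sparsifying a mixture by matching moments locally is a standard tool for Gaussian mixtures \citep{GV01,SG20}, and \citet{DP15} use moment matching to build quasi-polynomial covers for sums of indicators. We need a one-sided multiplicative version for binomial kernels. Quasi-polynomial lower bounds through reductions of size $2^{O(\sqrt M)}$, up to logarithmic factors in the exponent, appear in \citet{AIM14} and \citet{BKW15}. Embedding a formula in a network by low-congestion routing follows \citet{Marx10}. Our intermediate problem is a real-valued relative of polynomial reconstruction, which is NP-hard over large finite fields \citep{GRS00}.

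\section{Model}\label{sec:model}
There are $n\ge2$ contestants. Each privately draws an independent uniform \emph{quantile} $x\in[0,1]$ and has ability $\theta(x)$. The function $\theta$ is bounded, nondecreasing, and positive on $(0,1]$. Quality $q\ge0$ costs $c(q)/\theta(x)$, where $c$ is continuous, strictly increasing and unbounded, with $c(0)=0$. A policy is a vector $p_1\ge\dots\ge p_n\ge0$ with sum one. The $i$-th highest quality $q_{(i)}$ earns $p_i$, with ties broken uniformly. A contestant's payoff is her prize minus her cost.

\paragraph{Equilibrium}
Define
\[
a_i(x)=\binom{n-1}{i-1}x^{n-i}(1-x)^{i-1},\qquad h(x,p)=\sum_{i=1}^np_ia_i(x),\qquad b(x,p)=\int_0^x\theta(y)h'(y,p)\,dy,
\]
where primes denote derivatives in the quantile. In the symmetric equilibrium, quantile $x$ chooses quality $c^{-1}(b(x,p))$ and expects the prize $h(x,p)$ \citep{MS01,BG24}. Indeed, imitating quantile $y$ pays $h(y,p)-b(y,p)/\theta(x)$. The derivative in $y$ is $h'(y,p)(1-\theta(y)/\theta(x))$, so $y=x$ is optimal. Where $\theta$ is constant, the quantile serves as a randomization device. For $\theta\equiv1$ and $c(q)=q^\beta$ this is the mixed equilibrium studied by \citet{GHS26}.

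\paragraph{Objective function}
Let $u_0,\dots,u_n:\R_{\ge0}\to\R_{\ge0}$ be nondecreasing. The designer maximizes
\[
G(p)=\E\Big[\sum_{k=1}^n\sum_{i\le k}u_k(q_{(i)})+\sum_{i=1}^np_i\,u_0(q_{(i)})\Big].
\]
Thus $u_n$ values every output, $u_1$ values the best one, and $u_0$ gives user welfare. Put $\phi_k=u_k\circ c^{-1}$ and
\[
B_k(x)=\sum_{i\le k}a_i(x)=\Pr[\Bin(n-1,1-x)<k].
\]
The $i$-th highest quantile has density $na_i$. Hence
\begin{equation}\label{eq:G}
G(p)=\int_0^1\Phi\big(x,h(x,p),b(x,p)\big)dx,\qquad \Phi(x,H,Y)=n\sum_{k=1}^nB_k(x)\phi_k(Y)+nH\phi_0(Y).
\end{equation}
The function $\Phi$ is nonnegative and nondecreasing in each argument.

\paragraph{Weights}
We may assume $p_n=0$. To see this, subtract $p_n$ from every prize and add $np_n$ to the first. This raises $b$, and it adds to $h$ the increasing mean-zero function $p_n(nx^{n-1}-1)$. By Chebyshev's integral inequality, $G$ does not decrease. In particular the case $n=2$ is trivial, and we assume $n\ge3$.

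A policy with $p_n=0$ is determined by its \emph{weights} $w_k=k(p_k-p_{k+1})\ge0$ for $k\in[n-1]$. Their sum $|w|$, called the \emph{mass}, is one. We have $h(x,w)=\sum_kw_kB_k(x)/k$, and
\begin{equation}\label{eq:f}
f_k(x):=B_k'(x)=\frac{(n-k)a_k(x)}{x}=(n-1)\Pr[\Bin(n-2,1-x)=k-1].
\end{equation}
The unit vector $e_k$ awards $k$ equal prizes. We use the formulas for $h$, $b$ and $G$ for all $w\ge0$. Then $h$ and $b$ are linear in $w$, and all three are nondecreasing in $w$. So a vector of mass below one can be completed to a policy without loss by adding weight to $e_1$.

\paragraph{Input}
In the oracle model we can evaluate each $\phi_k$ and each $\int_0^x\theta(y)y^j\,dy$ for $0\le j\le n-2$. We are also given $\Lambda\ge2$ such that the integrand in \eqref{eq:G} is at most $\Lambda\cdot\OPT$ for all $x$ and $p$. An instance is \emph{explicit} if $\theta$ is a step function and each $\phi_k$ is continuous and piecewise polynomial, with all breakpoints and coefficients listed as rationals. For explicit instances we can compute a suitable $\Lambda$ ourselves (Appendix~\ref{apd:dp}).

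\section{Freeing Budget for All Objectives at Once}\label{sec:slack}
In this section and the next, $1/\eps\ge10$ is an integer, and we abbreviate $t=1-x$. The following lemma lets us compare efforts without knowing the abilities.

\begin{lemma}\label{lem:mlr}
Let $v\ge0$ be supported on ranks at most $k$, and $w\ge0$ on ranks at least $k$. If $y\le x$ and $h(x,v)\ge h(y,w)$, then $b(x,v)\ge b(y,w)$.
\end{lemma}

We will compare each contestant with a slightly weaker one. The very strongest contestants may account for the entire objective, so we compare them with themselves.

\begin{definition}[Covering]
Let $\sigma(x)=x$ if $t\le1/(2n)$, and $\sigma(x)=\max\{0,x-\eps t\}$ otherwise. A vector $v$ \emph{covers} $w$ if $h(x,v)\ge h(\sigma(x),w)$ and $b(x,v)\ge b(\sigma(x),w)$ for all $x\in[0,1]$.
\end{definition}

\begin{lemma}\label{lem:cover}
If $v$ covers $w$, then $G(v)\ge G(w)/(1+\eps)$.
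\end{lemma}

Set $K_0=128/\eps^2$, $\delta=\eps/(48K_0^3)$ and $s_0=(\eps/2)^n/n$. With $j$ ranging over the nonnegative integers, define
\begin{align*}
R&=[n-1]\cap\big([K_0]\cup\{\lfloor K_0(1+\eps/8)^j\rfloor\}\big),\\
\mathcal S&=\{0\}\cup\{(1-\delta)^j:(1-\delta)^j\ge(1-\delta)s_0\}.
\end{align*}
Then $|R|=O(\eps^{-2}+\eps^{-1}\log n)$ and $|\mathcal S|=\poly(n/\eps)$.

\begin{lemma}[Budget slack]\label{lem:slack}
Every $w\ge0$ with $|w|=1$ is covered by a vector $(1-s)e_1+sv$, where $s\in\mathcal S$, $v\ge0$ is supported on $R$, and $|v|\le1-\delta$.
\end{lemma}

No budget can be freed from $e_1$ in general, which is why we keep that part separate. Corollary~\ref{cor:cut} follows from Lemmas~\ref{lem:cover} and~\ref{lem:slack}, because $1\in R$ and $1/(1+\eps)>1-\eps$.

\section{Computing a Near-Optimal Policy}\label{sec:alg}
\subsection{Step 1: Localization and Sparsification}
Let $T=\max\{|R|,1/\delta,\lceil1+\ln n\rceil\}$, so that $T=\poly(\log n,1/\eps)$. We spend part of the slack on the fixed vector $z$ with $z_k=1/(kT^3)$ for $k\in[n-1]$. It gives every quantile a small marginal incentive, which makes up for the tails of the functions $f_k$.

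In Appendix~\ref{apd:sparse} we partition $R$ into \emph{groups} $\Gamma$ and assign to each an interval $W_\Gamma\subseteq[0,1]$, its \emph{window}. Call $v\ge0$ \emph{sparse} if it is supported on $R$, its entries are multiples of $T^{-3}$, it has at most $C\log T$ nonzero entries in each group, and $|z+v|\le1-\delta/2$. Here $C$ is a large absolute constant. Define the truncated derivative
\begin{equation}\label{eq:r}
r_v(x)=h'(x,z)+\sum_{\Gamma:\,x\in W_\Gamma}\ \sum_{k\in\Gamma}\frac{v_kf_k(x)}{k}\ \le\ h'(x,z+v).
\end{equation}

\begin{lemma}[Sparsification]\label{lem:sparse}
The groups and windows can be constructed from $n$ and $\eps$ in polynomial time so that:
\begin{enumerate}
\item every $x$ lies in at most four windows;
\item $1/(nT^3)\le r_v(x)\le n$ for every sparse $v$ and every $x$;
\item for every $\bar v\ge0$ supported on $R$ with $|\bar v|\le1-\delta$, some sparse $v$ satisfies $r_v(x)\ge h'(x,\bar v)$ for all $x$.
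\end{enumerate}
\end{lemma}

The last inequality is pointwise, so it survives integration against any $\theta$.

\subsection{Step 2: Dynamic Programming}
Let $J$ be the least integer with $(1+\eps)^{-J}\le\eps/\Lambda$. Form a grid $0=x_0<\dots<x_N=1$ from the endpoints of the windows and the points $1-(1+\eps)^{-j}$ for $0\le j\le J$. Write $\Theta(x)=\int_0^x\theta$. For a sparse $v$, set $Y_0=0$, and let $Y_i$ be
\[
Y_{i-1}+\int_{x_{i-1}}^{x_i}\theta\, r_v\quad\text{rounded down to a multiple of}\quad\frac{\delta\,\Theta(x_i)}{2NnT^3}.
\]
Define $H_i$ in the same way with $\theta$ replaced by $1$. With $\kappa=1/(1-\delta/2)$, let
\[
\score(s,v)=\sum_{i=0}^{N-1}(x_{i+1}-x_i)\,\Phi\big(x_i,\ (1-s)h(x_i,e_1)+s\kappa H_i,\ (1-s)b(x_i,e_1)+s\kappa Y_i\big).
\]

\paragraph{Algorithm}
Maximize $\score(s,v)$ over $s\in\mathcal S$ and sparse $v$. Return $(1-s)e_1+s\kappa(z+v)$, completed to a policy.

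\medskip
For each $s$, the maximization is a longest-path computation along the grid. A state records $H_i$, $Y_i$, the mass used so far, and the entries of $v$ in at most four groups. Appendix~\ref{apd:dp} analyzes the algorithm and proves Theorem~\ref{thm:alg}.

\section{Hardness of Optimal Contest Design}\label{sec:hard}
Let $V$ be the space of real polynomials $Q$ of degree less than $n$ with $Q(0)=0$ and $\int_0^1Q=0$. These are the changes of $h$ that preserve the last prize and the budget.

\begin{definition}[Fitting problem]
An instance consists of integers $n\ge3$ and $N\in[640n^4,700n^4]$, a rational $\gamma\in(0,1]$, and nonempty sets $S_1,\dots,S_{N-1}\subseteq[-1,1]$. Each set is a finite union of closed intervals with rational endpoints, and single points are allowed. Put $x_j=j/N$. The instance is \emph{feasible} if some $Q\in V$ has $Q(x_j)\in S_j$ for all $j$. It is \emph{far from feasible} if every $Q\in V$ has $\dist(Q(x_j),S_j)\ge\gamma$ for some $j$.
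\end{definition}

\subsection{Step 1: From Fitting to Contests}
\begin{lemma}\label{lem:embed}
From a fitting instance one can compute, in polynomial time, a nearly homogeneous contest instance with $n$ contestants, a rational $\tau$, and a rational $\eps\ge\gamma^{20}2^{-O(n)}$ with the following properties. If the fitting instance is feasible, then $(1-\eps)\OPT\ge\tau$. If it is far from feasible, then $\OPT\le\tau-\eps$.
\end{lemma}

Ability jumps at the points $x_j$, by amounts proportional to the weights of a positive quadrature rule. We use the exactness of the rule twice. First, it makes nearly equally spaced prizes optimal for a quadratic utility. Second, it expresses the loss from leaving that optimum, to leading order, as a sum of terms that each depend on one value $Q(x_j)$. The oscillating part of the utility refunds the $j$-th term exactly when $Q(x_j)\in S_j$.

\subsection{Step 2: Hardness of Fitting}
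A CNF formula is \emph{bounded} if each clause contains at most three variables and each variable lies in at most three clauses. Its \emph{size} is the number of variable--clause incidences.

\begin{lemma}\label{lem:sat}
A bounded formula of size $M$ can be transformed, in time $2^{O(\sqrt M)}$, into a fitting instance with $n=O(\sqrt M)$ and $\gamma=2^{-O(\sqrt M)}$. The instance is feasible if the formula is satisfiable, and far from feasible otherwise.
\end{lemma}

\begin{lemma}\label{lem:part}
It is NP-hard to distinguish feasible fitting instances from those that are far from feasible.
\end{lemma}

Theorem~\ref{thm:np} is immediate from Lemmas~\ref{lem:embed} and~\ref{lem:part}. Theorem~\ref{thm:eth} follows from Lemmas~\ref{lem:embed} and~\ref{lem:sat}, as detailed in Appendix~\ref{apd:eth}.

\section{Conclusion}
Near-optimal rank-based prizes can be computed without any assumption on the curvature of utilities or costs. Under ETH, the best possible dependence on the accuracy is $(1/\eps)^{\Theta(\log(1/\eps))}$.

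Our lower bound uses a positive, though exponentially small, amount of private information, and a utility with $\poly(1/\eps)$ pieces. We have not determined whether an FPTAS exists for arbitrary utilities when contestants are exactly identical, or for S-shaped utilities when abilities are private. Theorem~\ref{thm:alg} applies in both cases.

\appendix
\section{Omitted Proofs in Section~\ref{sec:slack}}
\subsection{Proof of Lemma~\ref{lem:mlr}}
\begin{proof}
The case $y=0$ is trivial. For $x>0$, let $\bar\theta_j(x)=B_j(x)^{-1}\int_0^x\theta f_j$, so that $b(x,e_j)=\bar\theta_j(x)h(x,e_j)$. This average is nondecreasing in $x$ because $\theta$ is. By \eqref{eq:f}, the ratio $f_j/f_{j+1}$ is a positive multiple of the increasing function $x/(1-x)$. Chebyshev's integral inequality therefore gives $\bar\theta_j\ge\bar\theta_{j+1}$. Hence
\[
b(x,v)\ge\bar\theta_k(x)h(x,v)\ge\bar\theta_k(y)h(y,w)\ge b(y,w).\qedhere
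\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}
\begin{proof}
Let $g(t)$ be the integrand of $G(w)$ at $x=1-t$. It is nonnegative and nonincreasing. Put $t_*=1/(2n)$. By the monotonicity of $\Phi$,
\[
G(v)\ge\int_0^{t_*}g(t)\,dt+\int_{t_*}^{1/(1+\eps)}g((1+\eps)t)\,dt\ge\int_0^{1/(1+\eps)}g((1+\eps)t)\,dt=\frac{G(w)}{1+\eps}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:slack}}
\begin{proof}
We first cover each $e_k$ with $k\ge2$ by a vector $v^{(k)}$ of mass at most $1-2\delta$ supported on $R\cap[k]$. By Lemma~\ref{lem:mlr}, it suffices to verify
\begin{equation}\label{eq:goal}
k\,h(x,v^{(k)})\ge B_k(\sigma(x)).
\end{equation}
Since $B_k(0)=0$, we may assume $\sigma(x)>0$.

\medskip\noindent\textbf{Case 1: $2\le k\le K_0$.}
Let $\lambda=\eps/(12k^2)$ and $v^{(k)}=(1-\lambda)e_k+\lambda(1-\frac1{2k})e_{k-1}$. The mass is $1-\eps/(24k^3)\le1-2\delta$, and
\[
k\,h(x,v^{(k)})=(1-\lambda)B_k(x)+\lambda\,\frac{2k-1}{2k-2}\,B_{k-1}(x).
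\]
If $a_k(x)/B_k(x)\le1/(2k-1)$, this is at least $B_k(x)$, and \eqref{eq:goal} follows. That condition holds whenever $t\le1/(2n)$, since then
\[
a_k(x)=\frac{(n-k+1)t}{(k-1)x}\,a_{k-1}(x)\le\frac{a_{k-1}(x)}{2k-2}.
\]
Suppose the condition fails. Then $t>1/(2n)$, so $x-\sigma(x)\ge\eps/(2n)$. The ratio $a_k/B_k$ is nonincreasing in the quantile, because $a_i/a_k$ is increasing for $i<k$. By \eqref{eq:f}, we get $(\ln B_k)'\ge(n-k)/(2k)$ on $[\sigma(x),x]$. Using $(n-k)/n\ge1/(k+1)\ge2/(3k)$,
\[
B_k(\sigma(x))\le e^{-\eps(n-k)/(4nk)}B_k(x)\le e^{-2\lambda}B_k(x)\le(1-\lambda)B_k(x).
\]
This again gives \eqref{eq:goal}.

\medskip\noindent\textbf{Case 2: $k>K_0$.}
There is $k'\in R$ with $(1-\eps/2)k\le k'\le(1-\eps/4)k$. Indeed, if $(1-\eps/4)k\le K_0$, take its floor. Otherwise take the floor of the largest number $K_0(1+\eps/8)^j\le(1-\eps/4)k$. In both cases $k'\ge(1-3\eps/8)k-1\ge(1-\eps/2)k$.

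Let $v^{(k)}=\frac{k'}{k(1-\eps/8)}e_{k'}$. Its mass is at most $1-\eps/8\le1-2\delta$, and \eqref{eq:goal} reads $B_{k'}(x)\ge(1-\eps/8)B_k(\sigma(x))$. If $t\le1/(2n)$, Markov's inequality gives $B_{k'}(x)\ge1-1/(2k')\ge1-\eps/8$. Otherwise, generate $\Bin(n-1,t)$ from $\Bin(n-1,(1+\eps)t)$ by keeping each success with probability $1/(1+\eps)$. This shows that
\[
B_{k'}(x)\ge B_k(\sigma(x))\cdot\Pr[\Bin(k,1/(1+\eps))<k'].
\]
The last binomial has mean at most $(1-3\eps/4)k\le k'-\eps k/4$ and variance at most $\eps k$. By Chebyshev's inequality, the probability is at least $1-16/(\eps k)\ge1-\eps/8$.

\medskip\noindent\textbf{Combining the ranks.}
Let $s^*=1-w_1$, and suppose first that $s^*\ge s_0$. Choose $s\in\mathcal S$ with $(1-\delta)s^*\le s\le s^*$, and put $v=s^{-1}\sum_{k\ge2}w_kv^{(k)}$. Then $|v|\le(1-2\delta)/(1-\delta)\le1-\delta$. Covering is preserved by nonnegative combinations, $e_1$ covers itself, and $1-s\ge w_1$. So $(1-s)e_1+sv$ covers $w$.

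If $s^*<s_0$, take $s=0$ and $v=0$. By Lemma~\ref{lem:mlr}, we need only $x^{n-1}\ge h(\sigma(x),w)$. For $t\le1/(2n)$ this holds because $x^{n-1}\ge1/2\ge B_k(x)/k$ for all $k\ge2$. For the other $x$ with $\sigma(x)>0$, we have $x\ge\eps/2$ and $\sigma(x)\le(1-\frac{\eps}{2n})x$. Therefore
\[
h(\sigma(x),w)\le\sigma(x)^{n-1}+s_0\le\Big(1-\frac{\eps}{2n}\Big)x^{n-1}+\frac{\eps}{2n}\Big(\frac\eps2\Big)^{n-1}\le x^{n-1}.\qedhere
\]
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:alg}}
\subsection{Proof of Lemma~\ref{lem:sparse}}\label{apd:sparse}
Let $m=n-2$. We place quantiles and ranks on the interval $[0,\bar\xi]$, where $\bar\xi=\pi\sqrt m/2$, at the positions
\[
\xi(x)=\sqrt m\arcsin\sqrt t,\qquad \xi_k=\sqrt m\arcsin\sqrt{(k-1)/m}.
\]
Both $\sqrt{mt}$ and $\sqrt{m(1-t)}$ are $1$-Lipschitz functions of the position. We first bound the tails of $f_k$.

\begin{lemma}\label{lem:tail}
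For all $x$ we have $h'(x,z)\ge1/(nT^3)$. If $(\xi(x)-\xi_k)^2\ge4\ln(kT^4)$, then $f_k(x)/k\le h'(x,z)$.
\end{lemma}
\begin{proof}
By \eqref{eq:f} and Jensen's inequality,
\[
h'(x,z)=\frac{n-1}{T^3}\,\E\big[(1+\Bin(m,t))^{-2}\big]\ge\frac{n-1}{T^3(1+mt)^2}\ge\frac1{nT^3}.
\]
Let $d=|\xi(x)-\xi_k|$, $t'=(k-1)/m$ and $P(t)=\Pr[\Bin(m,t)=k-1]$. The function $P$ is maximized at $t'$. Bounding one term of a binomial expansion by the whole sum,
\[
P(t)\le\sqrt{P(t)P(t')}\le\Big(\sqrt{tt'}+\sqrt{(1-t)(1-t')}\Big)^m=\cos^m(d/\sqrt m)\le e^{-d^2/2}.
\]
Also $\sqrt{mt}\le\sqrt{k-1}+d$, so $1+mt\le2k(1+d^2)\le16ke^{d^2/8}$. As $T\ge256$, we conclude that
\[
\frac{f_k(x)/k}{h'(x,z)}\le256\,kT^3e^{-d^2/4}\le kT^4e^{-d^2/4}\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $D=6\sqrt{\ln T}$. For each integer $j\ge0$, the ranks $k\in R$ with $k\le T^4$ and $\xi_k\in[jD,(j+1)D)$ form a group, if there are any. Its window is $\{x:\xi(x)\in I_j\}$, where $I_j=((j-1)D,(j+2)D)$. Each rank $k\in R$ with $k>T^4$ forms a group by itself, with window $\{x:|\xi(x)-\xi_k|<3\sqrt{\ln k}\}$. Lemma~\ref{lem:tail} gives
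\begin{equation}\label{eq:out}
f_k(x)/k\le h'(x,z)\qquad\text{for $k\in\Gamma$ and $x\notin W_\Gamma$.}
\end{equation}
The distances here exceed those required by Lemma~\ref{lem:tail} by a factor of at least $\sqrt{9/8}$. So it is enough to compute positions to small constant accuracy, and the windows may be shrunk slightly to have rational endpoints.

\medskip\noindent\textbf{Part 1.}
A point lies in at most three intervals $I_j$. If $T^4<k<k'$ are in $R$, then $k'\ge(1+\eps/8)k-1\ge(1+\eps/9)k$. Hence
\[
\xi_{k'}-\xi_k\ge\sqrt{k'-1}-\sqrt{k-1}\ge\frac{k'-k}{2\sqrt{k'}}\ge\frac{\eps\sqrt{k'}}{20}>6\sqrt{\ln k'},
\]
where we used $\eps(k')^{1/4}\ge\eps T>120$ and $(k')^{1/4}\ge\sqrt{\ln k'}$. So the windows of ranks above $T^4$ are pairwise disjoint.

\medskip\noindent\textbf{Part 2.}
The lower bound is in Lemma~\ref{lem:tail}. The upper bound follows from \eqref{eq:r}, $f_k\le n-1$ and $|z+v|\le1$.

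\medskip\noindent\textbf{Part 3.}
For each group $\Gamma$ we find $\tilde v\ge0$ on $\Gamma$, with $O(\log T)$ nonzero entries and the same mass as $\bar v$ on $\Gamma$, such that
\begin{equation}\label{eq:in}
(1+3T^{-3})\sum_{k\in\Gamma}\frac{\tilde v_kf_k(x)}k\ge\sum_{k\in\Gamma}\frac{\bar v_kf_k(x)}k\qquad\text{for }x\in W_\Gamma.
\end{equation}
For a singleton group take $\tilde v=\bar v$. Do the same if the interval $I_j$ of the group is not contained in $[3D,\bar\xi-3D]$. In that case the positions of the group are all within $5D$ of one end of $[0,\bar\xi]$, so $|\Gamma|\le25D^2+1$ by the Lipschitz property.

In the remaining case, the nonnegative concave function $\mu(\xi)=\sin(2\xi/\sqrt m)$ varies by a factor of at most two on $I_j$. Let $\zeta=\ln(t/(1-t))$. Differentiation gives
\[
\frac{d(mt)}{d\xi}=\sqrt m\,\mu(\xi),\qquad\frac{d\zeta}{d\xi}=\frac4{\sqrt m\,\mu(\xi)}.
\]
Fix $k_*\in\Gamma$ and a value $\zeta_*$ taken by $\zeta$ on $W_\Gamma$. Since $I_j$ has length $3D$, we obtain
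\[
|(k-k_*)(\zeta-\zeta_*)|\le A:=72D^2\qquad\text{for $k\in\Gamma$ and $x\in W_\Gamma$.}
\]
By \eqref{eq:f}, $f_k(x)=(n-1)\binom m{k-1}x^me^{(k-1)\zeta}$. So we can write
\[
f_k(x)/k=\alpha_k\,\beta(x)\,e^{(k-k_*)(\zeta-\zeta_*)}
\]
with $\alpha_k>0$ independent of $x$ and $\beta(x)>0$ independent of $k$. Let $\nu=\lceil e^2A\rceil=O(\log T)$. On $[-A,A]$, the Taylor polynomial of degree $\nu-1$ approximates the exponential with relative error at most $e^{2A}A^\nu/\nu!\le e^{2A-\nu}\le T^{-3}$.

By Carath\'eodory's theorem for cones, there is $\tilde v\ge0$ with at most $\nu+1$ nonzero entries that agrees with $\bar v$ on the linear forms
\[
\sum_{k\in\Gamma}v_k\qquad\text{and}\qquad\sum_{k\in\Gamma}v_k\alpha_k(k-k_*)^i\quad(0\le i<\nu).
\]
The two sums in \eqref{eq:in} then have the same Taylor approximation. Their ratio is at least $(1-T^{-3})/(1+T^{-3})$, which proves \eqref{eq:in}.

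Finally, let $v$ be $(1+3T^{-3})\tilde v$ with each entry rounded up to a multiple of $T^{-3}$. Since $|z|\le T^{-2}$ and $|R|\le T$, we have $|z+v|\le1-\delta+5T^{-2}\le1-\delta/2$. So $v$ is sparse. In $h'(x,\bar v)$, the groups whose windows miss $x$ contribute at most $h'(x,z)$ in total, by \eqref{eq:out} and $|\bar v|\le1$. The other groups are bounded by \eqref{eq:in}. Thus $r_v(x)\ge h'(x,\bar v)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}\label{apd:dp}
\begin{proof}
\textbf{Approximation.}
Since $\Theta$ is increasing, the accumulated rounding error in $Y_i$ is at most $\delta\Theta(x_i)/(2nT^3)$. By Lemma~\ref{lem:sparse}(2), this is at most $(\delta/2)\int_0^{x_i}\theta r_v$. The same argument applies to $H_i$, so
\begin{equation}\label{eq:sand}
Y_i\le\int_0^{x_i}\theta r_v\le\kappa Y_i,\qquad H_i\le\int_0^{x_i}r_v\le\kappa H_i.
\end{equation}
The vector $\hat w=(1-s)e_1+s\kappa(z+v)$ has mass at most one. By \eqref{eq:r} and the left inequalities in \eqref{eq:sand}, $\score(s,v)$ is at most a lower Riemann sum for $G(\hat w)$. Hence the value of the returned policy is at least the maximum score.

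Now let $w$ be any policy with $p_n=0$. Cover it by $\bar w=(1-s)e_1+s\bar v$ as in Lemma~\ref{lem:slack}, and take the sparse $v$ from Lemma~\ref{lem:sparse}(3). By the right inequalities in \eqref{eq:sand}, $\score(s,v)$ is at least the lower Riemann sum for $G(\bar w)$ on our grid. Let $g(t)$ be the integrand of $G(\bar w)$, which is nonincreasing and at most $\Lambda\,\OPT$. The grid contains the points $t_j=(1+\eps)^{-j}$ for $j\le J$, so
\[
\score(s,v)\ge\sum_{j=1}^Jg(t_j)(t_j-t_{j+1})\ge\frac1{1+\eps}\int_{t_J}^1g\ge\frac{G(\bar w)-\eps\,\OPT}{1+\eps}.
\]
Apply Lemma~\ref{lem:cover} and take the supremum over $w$. The maximum score is at least $(1-3\eps)\OPT$, and it suffices to rescale $\eps$.

\medskip\noindent\textbf{Running time.}
The restriction of a sparse vector to one group has $T^{O(\log T)}$ possible values. Fix $s$ and process the cells $(x_i,x_{i+1})$ from left to right. The state at cell $i$ consists of:
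\begin{itemize}
\item the restrictions of $v$ to the at most four groups whose windows contain the cell;
\item the total mass of all restrictions chosen so far, a multiple of $T^{-3}$ that must not exceed $1-\delta/2-|z|$;
\item the numbers $H_i$ and $Y_i$, each of which takes $O(Nn^2T^3/\delta)$ values by Lemma~\ref{lem:sparse}(2).
\end{itemize}
Each window is an interval. We choose the restriction to a group on entering its window and forget it on leaving. The state determines the $i$-th term of the score and the function $r_v$ on the cell, and hence $H_{i+1}$ and $Y_{i+1}$. So complete paths through the states correspond exactly to sparse vectors, and a longest path maximizes the score.

We have $N=O(T+\eps^{-1}\log(\Lambda/\eps))$. The total work is therefore $\poly(n,1/\eps,\log\Lambda)\,T^{O(\log T)}$. Finally,
\[
\log^2T=O\big(\log^2(1/\eps)+(\log\log n)^2\big)=O\big(\log^2(1/\eps)+\log n\big),
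\]
which gives the stated bound.

\medskip\noindent\textbf{Explicit instances.}
By Lemma~\ref{lem:mlr} with $k=1$, the integrand in \eqref{eq:G} never exceeds $\Phi_{\max}=\Phi(1,1,b(1,e_1))$. This is a rational number of length $\poly(|I|)$. If it is zero, every policy is optimal. Otherwise, the integrand of $G(e_1)$ equals $\Phi_{\max}$ at $x=1$ and has Lipschitz constant $2^{\poly(|I|)}$. So $\Lambda=2^{\poly(|I|)}$ is valid. All quantities in the dynamic program are rationals of length $\poly(|I|,1/\eps)$ and can be computed exactly.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:hard}}
In this appendix, $\|\cdot\|$ is the $L^2$ norm on $[0,1]$, and integrals without limits are over $[0,1]$. We write $O^*(A)$ for a quantity of absolute value at most $2^{Cn}A$, where $C$ is an absolute constant. If $P$ has degree less than $n$, expansion in shifted Legendre polynomials shows that its coefficients are $O^*(\|P\|)$. The same bound then holds for $P$, $P'$ and $P''$ on $[0,1]$, and for the coefficients of $P$ in the basis $a_1,\dots,a_n$.

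\subsection{Two Auxiliary Lemmas}
Positive quadrature on equally spaced nodes is classical \citep{Wil70}. We prove a version with a lower bound on the weights.

\begin{lemma}\label{lem:quad}
Let $N\ge640n^4$ and $x_j=j/N$. There are rational weights $\omega_1,\dots,\omega_{N-1}\ge1/(2N)$, computable in time $\poly(N)$, such that $\sum_j\omega_jf(x_j)=\int f$ for all polynomials $f$ of degree at most $2n$.
\end{lemma}
\begin{proof}
Put $d=2n$, so that $N\ge40d^4$. By Farkas' lemma, it suffices to show that $\int f\ge\frac1{2N}\sum_jf(x_j)$ whenever $\deg f\le d$ and $f(x_j)\ge0$ for all $j\in[N-1]$. Normalize so that $\max_{[0,1]}|f|=1$. Markov's inequality for polynomials gives $|f'|\le2d^2$. So $f\ge-2d^2/N>-1$, and hence $f$ attains the value $1$. It is therefore at least $1/2$ on an interval of length $1/(4d^2)$, which gives $\int f\ge1/(8d^2)-2d^2/N\ge3d^2/N$. Comparing the Riemann sum with the integral yields
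\[
\frac1N\sum_jf(x_j)\le\int f+\frac{3d^2}N\le2\int f.
\]
The weights are found by linear programming.
\end{proof}

\begin{lemma}\label{lem:bump}
Let $S\subseteq[-1,1]$ be a nonempty finite union of closed rational intervals. One can compute in polynomial time a $C^1$ piecewise quadratic function $g$, supported on $[-17,17]$, such that $-1/2\le g''\le4$ and $\pi(y):=y^2-g(y)$ satisfies
\[
\pi=0\text{ on }S,\qquad\pi(y)\ge\tfrac12\dist(y,S)^2\text{ for all }y\in\R.
\]
In particular, $g$ and $g'$ are bounded by absolute constants.
\end{lemma}
\begin{proof}
Set $\pi=0$ on $S$. On each bounded gap of $S$, start from $\pi=\pi'=0$, and let $\pi''$ equal $2$, $-2$ and $2$ on the first quarter, the middle half and the last quarter. On the outer quarters, $\pi=\dist(\cdot,S)^2$. If the gap has length $\lambda$, then at distance $y\le\lambda/4$ from its midpoint we have $\pi=\lambda^2/8-y^2\ge\frac12(\lambda/2-y)^2$.

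Let $r=\max S$. Start from $g(r)=r^2$ and $g'(r)=2r$. Put $g''=-r^2/64-3r/8$ on $(r,r+8)$ and $g''=r^2/64+r/8$ on $(r+8,r+16)$. Then $g=g'=0$ at $r+16$, and we continue by zero. To the right of $r$ we have $|g''|\le1/2$, so $\pi''\ge3/2$ and $\pi(y)\ge\frac34(y-r)^2$. The construction to the left of $\min S$ is symmetric.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:distinct}}\label{apd:base}
In this subsection and the next, the cost is $c(q)=q$ and the objective is $\int u(b)$. It is convenient to use a budget of $n/2$. Replacing $u(y)$ by $\frac2nu(\frac n2y)$ restores the unit budget, preserves the slopes of $u$, and multiplies all objective values by $2/n$.

Since $\int a_i=1/n$, every policy with $p_n=0$ now has $h\in\iota+V$, where $\iota(x)=x$. The function $\iota$ itself corresponds to the prizes $(n-i)/(n-1)$. It follows that if $P\in V$ and $\|P\|=O^*(\eta)$, then $\iota+P$ corresponds to a policy with distinct prizes, provided $\eta\le2^{-C_0n}$ for a large enough absolute constant $C_0$. We assume this bound on $\eta$ throughout.

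\begin{proof}[Proof of Proposition~\ref{prop:distinct}]
Fix $N\in[640n^4,700n^4]$ and take the weights from Lemma~\ref{lem:quad}, which sum to one. Define
\[
\chi(x)=\sum_{j:\,x_j<x}\omega_j,\qquad\theta=1+\eta\chi,\qquad(Lf)(x)=\int_0^x\theta f'.
\]
Then $b=Lh\le n$. If $f(0)=0$ and $\deg f<n$, then uniformly on $[0,1]$,
\begin{equation}\label{eq:L}
Lf=f+O^*(\eta\|f\|),\qquad\text{and in particular }\|Lf\|\ge\|f\|/2.
\end{equation}
For $\deg f<2n$, exactness of the quadrature gives
\[
\int\chi f=\sum_j\omega_j\int_{x_j}^1f=\int_0^1\!\!\int_y^1f(x)\,dx\,dy=\int xf.
\]
So for $P\in V$, integration by parts yields
\begin{equation}\label{eq:lin}
\int LP=\int P+\eta\int(1-x)\chi P'=\eta\int x(1-x)P'=2\eta\int xP.
\end{equation}

Take the utility $y-\eta y^2$ on $[0,n]$, continued linearly, and let $G_0(h)=\int Lh-\eta\|Lh\|^2$ be the resulting objective. By \eqref{eq:L} and \eqref{eq:lin},
\[
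G_0(\iota+P)-G_0(\iota)=\int LP-2\eta\int(L\iota)(LP)-\eta\|LP\|^2=O^*(\eta^2\|P\|)-\eta\|LP\|^2.
\]
Thus $G_0$ is a strictly concave quadratic function on $\iota+V$. Let $h_0=\iota+P_0$ be its maximizer. The display is nonnegative at $P_0$, so $\|P_0\|=O^*(\eta)$. Hence $h_0$ is a policy with distinct prizes. It is the unique optimum, because a policy with $p_n>0$ is strictly improved by the transfer described in Section~\ref{sec:model}.
\end{proof}

The polynomial $h_0$ is the solution of a rational linear system, and
\begin{equation}\label{eq:base}
G_0(h_0+P)=G_0(h_0)-\eta\|LP\|^2\qquad\text{for all }P\in V.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:embed}}
\begin{proof}
Use the construction of Appendix~\ref{apd:base} with $\eta=\gamma^22^{-C_0n}$, where $C_0$ is a large integer. None of the implicit constants below depends on $C_0$. Let $\rho=\eta^4$ and $y_j=(Lh_0)(x_j)=x_j+O^*(\eta)$. Let $g_j$ and $\pi_j$ be the functions that Lemma~\ref{lem:bump} gives for $S_j$. Define
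\[
\Psi(y)=\rho^2\sum_{j=1}^{N-1}g_j\Big(\frac{y-y_j}\rho\Big),\qquad u(y)=y-\eta y^2+\Psi'(y)\quad(0\le y\le n),
\]
and continue $u$ linearly. The $j$-th summand of $\Psi$ is supported within $1/(4N)$ of $x_j$, so the supports are disjoint. Hence $u$ is continuous and piecewise quadratic, $u(0)=0$, and $1/3\le1/2-2\eta n\le u'\le5$. The instance is nearly homogeneous and can be computed in polynomial time.

Write a policy with $p_n=0$ as $h=h_0+\rho Q$ with $Q\in V$, and put $b=Lh$. By \eqref{eq:base}, its normalized gain is
\begin{equation}\label{eq:gain}
\Delta(Q):=\frac{G(h)-G_0(h_0)}{\eta\rho^2}=-\|LQ\|^2+\frac1{\eta\rho^2}\int\Psi'(b).
\end{equation}

\noindent\textbf{Case 1: $\rho\|Q\|>\eta$.}
Since $\Psi'=O(\rho)$, \eqref{eq:L} gives $\Delta(Q)\le-\eta^{-6}/4+O(\eta^{-5})\le-1$.

\medskip\noindent\textbf{Case 2: $\rho\|Q\|\le\eta$.}
Now $h'=1+O^*(\eta)$, $h''=O^*(\eta)$ and $b(x)=x+O^*(\eta)$. In particular, $\Psi(b(0))=\Psi(b(1))=0$ and $\Psi(b(x_j))=\rho^2g_j((LQ)(x_j))$. Between consecutive nodes, $\theta$ is constant and $\Psi'(b)=(\Psi\circ b)'/(\theta h')$. Integrating by parts on each cell gives
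\[
\int\Psi'(b)=\sum_{j=1}^{N-1}\frac{\Psi(b(x_j))}{h'(x_j)}\Big(\frac1{\theta(x_j-)}-\frac1{\theta(x_j+)}\Big)+\int\frac{\Psi(b)\,h''}{\theta\,(h')^2}.
\]
The difference in parentheses equals $\eta\omega_j(1+O(\eta))$. Since $b'\ge1/2$, the last integrand vanishes outside a set of measure $O(N\rho)$, so the last integral is $O^*(\eta\rho^3)$. Substituting in \eqref{eq:gain},
\[
\Delta(Q)=-\|LQ\|^2+\sum_j\omega_j\,g_j\big((LQ)(x_j)\big)+O^*(\eta).
\]
By \eqref{eq:L} and the Lipschitz bound on $g_j$, replacing $LQ$ by $Q$ changes this by $O^*(\eta)(1+\|Q\|^2)$. The quadrature is exact for $Q^2$, so
\[
\|Q\|^2-\sum_j\omega_jg_j(Q(x_j))=\sum_j\omega_j\pi_j(Q(x_j))=:\Pi(Q)\ge0.
\]
This identity also shows that $\|Q\|^2\le\Pi(Q)+O(1)$. Put $\alpha=\gamma^2/(40N)$. For large $C_0$ we conclude that
\begin{equation}\label{eq:key}
|\Delta(Q)+\Pi(Q)|\le\alpha\,(1+\Pi(Q)).
\end{equation}

\noindent\textbf{The gap.}
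Suppose $Q$ witnesses feasibility. Then $\Pi(Q)=0$ and $\|Q\|^2=\sum_j\omega_jQ(x_j)^2\le1$. So $h_0+\rho Q$ is a policy, Case~2 applies, and $\Delta(Q)\ge-\alpha$.

Suppose the instance is far from feasible. Then every $Q\in V$ has $\Pi(Q)\ge\gamma^2/(4N)=10\alpha$. In Case~2, \eqref{eq:key} gives $\Delta(Q)\le\alpha-\Pi(Q)/2\le-4\alpha$. In Case~1 we have $\Delta(Q)\le-1\le-4\alpha$.

Note that $\eta\rho^2=\eta^9$, and that every policy has value at most $5\int b\le3$. Returning to the unit budget, the lemma holds with
\[
\tau=\frac2n\big(G_0(h_0)-2\alpha\eta^9\big),\qquad\eps=\frac{\alpha\eta^9}{3n}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sat}}
Let $K$ be the least multiple of $4$ with $K^2\ge C_1M$, where $C_1$ is a large absolute constant. Let $\mathcal P$ be the set of primes in $(8K,9K]$. By Chebyshev's estimates, $|\mathcal P|=O(K/\log K)$ and $\prod_{\ell\in\mathcal P}\ell=2^{O(K)}$. We use the following form of Vinogradov's three-primes theorem.

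\begin{theorem}[Vinogradov; see {\citealp[Theorem~1.8]{GT10}}]\label{thm:vin}
There is $c_1>0$ such that, for all large $K$ and every odd $d\in(8K,9K]$, the equation $\ell_1-\ell_2+\ell_3=d$ has at least $c_1K^2/\log^3K$ solutions in $\mathcal P^3$.
\end{theorem}

This is the case of one equation in the cited theorem, which is unconditional. That theorem evaluates the number of solutions, weighted by the von Mangoldt function, as $\alpha_\infty\prod_\ell\alpha_\ell+o(K^2)$, uniformly in $d$. Here $\alpha_\infty\ge K^2/2$ counts the integer solutions in $(8K,9K]^3$. The local factors are $\alpha_2=2$ and $\alpha_\ell\ge1-(\ell-1)^{-2}$ for odd primes $\ell$. Proper prime powers contribute $o(K^2)$.

For each $i\in[3K]$ and $\ell\in\mathcal P$, join the integers $i$ and $i+\ell$ by a \emph{wire} with modulus $\ell$. The wires at any one integer have distinct moduli.

\begin{lemma}[Routing]\label{lem:route}
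In polynomial time one can place each variable and each clause at an integer, and choose for each incidence a walk along wires from the variable to the clause, so that each wire is used by at most $\log_2K$ of the walks.
\end{lemma}
\begin{proof}
Place each variable at a uniformly random even $i\in(K,3K/2]$, and each clause at a uniformly random odd $y\in(19K/2,10K]$, all independently. There are $K/4$ choices on each side, and $y-i$ is an odd number in $(8K,9K)$. For each incidence, independently choose a uniform solution of $\ell_1-\ell_2+\ell_3=y-i$ and use the walk
\[
i,\quad i+\ell_1,\quad i+\ell_1-\ell_2,\quad y.
\]
Its steps are wires, because $i+\ell_1-\ell_2\in[3K]$. By Theorem~\ref{thm:vin}, an incidence receives any given walk with probability $O(\log^3K/K^4)$. A wire lies on at most $3|\mathcal P|^2$ such walks. So an incidence uses a given wire with probability $O(\log K/K^2)$.

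The incidence graph is bipartite with maximum degree at most three. Split its edges into three matchings. For a fixed wire and a fixed matching, let $X$ count the incidences of the matching that use the wire. This is a sum of independent indicators, and $\E X\le(\ln K)/511$ if $C_1$ is large. Hence $\E\,2^{9X}\le e^{511\,\E X}\le K$.

There are $9K|\mathcal P|\le K^2$ pairs of a wire and a matching. So the sum of $2^{9X}$ over all pairs has expectation at most $K^3$. In any outcome where the sum is at most $K^3$, every $X$ is at most $\frac13\log_2K$, as required. Such an outcome is found by the method of conditional expectations \citep{Rag88}, fixing first the placements and then the walks. At every stage, the conditional expectation of each $2^{9X}$ is a product over the matching and is computable in polynomial time.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sat}]
Set $n=6K+2$ and $J=13K$. Let $N$ be a multiple of $2J$ in $[640n^4,700n^4]$. Let $Z=2^{C_2K}$ for a large integer constant $C_2$, and let $\gamma=2^{-n}/Z$.

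Fix a routing from Lemma~\ref{lem:route}. A wire \emph{carries} a variable if one of that variable's walks uses it. Order the at most $\log_2K$ variables on each wire. An integer $\lambda$ \emph{decodes} on a wire with modulus $\ell$ to the assignment of these variables given by the lowest bits of the residue $\lambda\bmod\ell\in\{0,\dots,\ell-1\}$.

For each integer $y$ with $|y|<J$, let $\mathcal L_y$ be the set of integers $\lambda\in[-Z,Z]$ such that the assignments decoded from $\lambda$ on the wires at $y$ agree on shared variables and satisfy all clauses placed at $y$. If there are no wires at $y$, every integer in $[-Z,Z]$ qualifies. At the node $x_j=(y+J)/(2J)$, set $S_j=\mathcal L_y/Z$. At all other nodes, set $S_j=[-1,1]$. This takes time $2^{O(K)}$. If some $\mathcal L_y$ is empty, the formula is unsatisfiable by the completeness argument below, and we output a fixed instance that is far from feasible.

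We associate with a polynomial $Q$ the polynomial $F(y)=Z\,Q((y+J)/(2J))$.

\medskip\noindent\textbf{Completeness.}
A satisfying assignment gives each wire a code in $\{0,\dots,K-1\}$, whose bits are the values of the variables it carries. For $i\in[3K]$, the numbers $J\pm i$ lie in $[10K,16K]$. This interval contains no multiple of any $\ell\in\mathcal P$. By the Chinese remainder theorem, there is an integer $0\le r_i<\prod_{\ell\in\mathcal P}\ell$ such that, for every $\ell\in\mathcal P$, the residue of $(J^2-i^2)r_i$ modulo $\ell$ is the code of the wire from $i$ to $i+\ell$.

Let $P$ be the polynomial of degree at most $6K$ with $P(0)=0$ and $P(\pm i)=\pm r_i$ for $i\in[3K]$. It is odd, so its degree is at most $6K-1$. It is integer-valued, because it takes integer values at $6K+1$ consecutive integers. Put $F(y)=(J^2-y^2)P(y)$. Then $F$ is odd, $\deg F<n$ and $F(-J)=0$, so the associated $Q$ lies in $V$. On $[-J,J]$, each Lagrange basis polynomial for the nodes $-3K,\dots,3K$ has absolute value at most $(16K)^{6K}2^{6K}/(6K)!=2^{O(K)}$. So $|F|\le Z$ there, if $C_2$ is large.

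An integer-valued polynomial of degree less than $n$ is an integer combination of the polynomials $\binom yk$ with $k<n$. For $\ell\in\mathcal P$ we have $\ell>n$, so $k!$ is invertible modulo $\ell$. Every such polynomial $F$ therefore satisfies
\begin{equation}\label{eq:cong}
F(y+\ell)\equiv F(y)\pmod\ell\qquad\text{for all integers $y$ and all }\ell\in\mathcal P.
\end{equation}
Thus the values of $F$ at both ends of every wire decode to the satisfying assignment. It follows that $F(y)\in\mathcal L_y$ for all $y$, and the instance is feasible.

\medskip\noindent\textbf{Soundness.}
Suppose some $Q\in V$ has $\dist(Q(x_j),S_j)<\gamma$ for all $j$. Then for each integer $y$ with $|y|<J$ there is $\lambda_y\in\mathcal L_y$ with $|F(y)-\lambda_y|<2^{-n}$. The $n$-th finite differences of $F$ vanish. So those of the sequence $(\lambda_y)$ are integers of absolute value less than one, and they vanish too. Hence $(\lambda_y)$ is the sequence of values of an integer-valued polynomial of degree less than $n$, and it satisfies \eqref{eq:cong}.

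Consequently, the two ends of each wire decode to the same assignment. By the definition of $\mathcal L_y$, wires that meet agree on shared variables. Give each variable the value decoded at the integer where it is placed. This value is preserved along each of its walks, and so it reaches every clause containing the variable. By the definition of $\mathcal L_y$ again, all clauses are satisfied.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:part}}
\begin{proof}
We reduce from \textsc{Partition}: given $r\ge2$ positive integers, decide whether some signed sum of them is zero. Let $n=2r$ and $N=640n^4$. Let $U$ be the space of polynomials of degree less than $n$ that vanish at $0$.

By Lemma~\ref{lem:quad}, the integral is a nonnegative combination of the evaluations at the nodes, as a functional on $U$. A basic solution of this linear system gives a set $A\subseteq[N-1]$ and rationals $\lambda_j>0$ such that
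\[
\int Q=\sum_{j\in A}\lambda_jQ(x_j)\qquad\text{for all }Q\in U,
\]
and the evaluations indexed by $A$ are linearly independent on $U$. We have $|A|\ge r$, since otherwise $x\prod_{j\in A}(x-x_j)^2$ would lie in $U$ and violate the identity. Pad the input with zeros and index it as $(d_j)_{j\in A}$.

Compute rational polynomials $E_j\in U$ with $E_j(x_j)=1$ and $E_j(x_i)=0$ for $i\in A\setminus\{j\}$. Put
\[
Z=1+\sum_{j\in A}\frac{d_j}{\lambda_j}\max_{i\in[N-1]}|E_j(x_i)|,\qquad\gamma=\frac1{Z\,(1+\sum_{j\in A}\lambda_j)}.
\]
Let $S_j=\{\pm d_j/(\lambda_jZ)\}$ for $j\in A$, and $S_j=[-1,1]$ otherwise.

If $\sum_j\pm d_j=0$, then $Q=\sum_j\pm d_jE_j/(\lambda_jZ)$, with the same signs, lies in $V$ and witnesses feasibility. Conversely, suppose $Q\in V$ has $\dist(Q(x_j),S_j)<\gamma$ for all $j$. Since $\sum_j\lambda_jQ(x_j)=0$, some signed sum of the $d_j$ has absolute value less than $\gamma Z\sum_j\lambda_j<1$. That sum is an integer, so it is zero.
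\end{proof}

\subsection{Proof of Theorem~\ref{thm:eth}}\label{apd:eth}
\begin{proof}
ETH states that, for some $\lambda_0>0$, satisfiability of 3-CNF formulas in $\nu$ variables cannot be decided in time $O(2^{\lambda_0\nu})$. Apply the sparsification lemma \citep{IPZ01} and the linear-size reduction to three occurrences per variable \citep{Tov84}. It follows that, for some $\lambda_1>0$, satisfiability of bounded formulas of size $M$ cannot be decided in time $O(2^{\lambda_1M})$.

Lemmas~\ref{lem:sat} and~\ref{lem:embed} turn such a formula into a nearly homogeneous instance with $|I|=2^{O(\sqrt M)}$ and $\log(1/\eps)=O(\sqrt M)$. A $(1-\eps)$-optimal policy has value at least $\tau$ if the formula is satisfiable, and at most $\tau-\eps$ otherwise. The integrand in \eqref{eq:G} is monotone and bounded by an absolute constant on these instances. So a Riemann sum with $O(1/\eps)$ points tells the two cases apart.

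An algorithm with running time $|I|^{O(1)}(1/\eps)^{c_0\log(1/\eps)}$ would therefore decide the formula in time $2^{Cc_0M+O(\sqrt M)}$, where $C$ is an absolute constant. This is impossible for $c_0<\lambda_1/C$.
\end{proof}

\end{document}
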